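\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\crn}{{\rm cr}}

\begin{document}
\title{A smaller upper bound for the crossing number of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Wang, Wang and Zhou disproved a conjecture of Erd\H{o}s and Guy by drawing the hypercube $Q_n$ with $(0.15517\ldots+o(1))4^n$ crossings. We construct drawings with fewer crossings for every $n\ge7$. Their leading coefficient is $\frac{277}{1792}=0.15457\ldots$, and they give $\crn(Q_7)\le1736$. We also show that $\crn(Q_n)/4^n$ converges.
\end{abstract}

\section{Introduction}

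The \emph{crossing number} $\crn(G)$ of a graph $G$ is the least number of crossings in a drawing of $G$ in the plane. For the $n$-dimensional hypercube $Q_n$, the only nonzero value known is $\crn(Q_4)=8$ \cite{DR}; see the survey \cite{CHN}. Put
$$f(n)=\frac5{32}4^n-\Big\lfloor\frac{n^2+1}{2}\Big\rfloor2^{n-2}.$$
Eggleton and Guy \cite{EgG} announced in 1970 that $\crn(Q_n)\le f(n)$. Their construction had a gap, and Erd\H{o}s and Guy \cite{EG} recorded both the inequality and the corresponding equality as conjectures.

Madej \cite{M} proved an upper bound with leading term $\frac164^n$. Faria and Figueiredo \cite{FF} lowered the coefficient to $\frac{165}{1024}$, and Faria, Figueiredo, S\'ykora and Vr\v{t}o \cite{FFSV} reached $f(n)$. Yang, Wang, Wang and Zhou \cite{YWWZ} then showed that equality fails for $n\ge 7$. They proved
\begin{equation}\label{old}
\crn(Q_n)\le f(n)-\Big(\frac{4^n}{896}-\frac47\,2^{3\lfloor n/2\rfloor-n}\Big)+\lambda_n\Big(\frac{4^n}{24576}-\frac{4^{\lfloor n/2\rfloor}}6\Big),
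\end{equation}
where $\lambda_n=0$ for $5\le n\le12$ and $\lambda_n=1$ for $n\ge13$. To our knowledge this is the best previous bound. We multiply the saving in the first bracket by $\frac32$ and remove the loss in the second.

\begin{theorem}\label{main}
For every $n\ge6$,
$$\crn(Q_n)\le\frac{277}{1792}4^n-\Big\lfloor\frac{n^2+1}{2}\Big\rfloor2^{n-2}+\frac67\,2^{3\lfloor n/2\rfloor-n}.$$
\end{theorem}

This is strictly smaller than \eqref{old} for all $n\ge7$.

As in the earlier constructions, we repeatedly replace vertices by small clusters and edges by bunches of parallel edges. Two devices save crossings along the way. The first, which we call a switch, yields the same saving as the rerouting in \cite{FFSV}. The second, which we call a tandem, is modelled on the fundamental structures of \cite{YWWZ}: it saves a fixed number of crossings and leaves two copies of itself for the next round. The saving in \eqref{old} for $n\le12$ is what two tandems in each eighth of a drawing of $Q_6$ would give. Our new ingredients are a drawing of $Q_6$ with three tandems in each eighth, and an invariant that keeps both devices available in every dimension.

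We do not determine $\crn(Q_n)$, even asymptotically. In the last section we show that $\crn(Q_n)/4^n$ has a limit and give the bounds on it that we can prove.

\section{Notation}

The vertices of $Q_n$ are the binary strings of length $n$, and two strings are adjacent if they differ in one coordinate. In our drawings adjacent edges may cross, no three edges pass through one crossing, and every crossing is counted. The \emph{rotation} at a vertex is the clockwise order of its edges. A \emph{gap} is the space between two consecutive edges in a rotation.

Fix a triangle with upper left side $L$, upper right side $R$ and bottom side $B$. A \emph{triangular drawing of order $n$} is a drawing of $Q_{n-3}$ inside the triangle together with three \emph{rays} $L(v),R(v),B(v)$ from each vertex $v$ to the corresponding sides. The rays end at distinct points other than the corners. We regard rays as edges, so each of the $2^{n-3}$ vertices has degree $n$. Each coordinate of $Q_{n-3}$ is declared \emph{horizontal} or \emph{vertical}, and so are the edges along which it changes. Rays are neither.

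\begin{definition}
A \emph{switch} is an edge drawn along two alternative \emph{routes} that do not cross each other. At each vertex incident with it, the two routes are separated in the rotation by a single edge, the \emph{pivot}, which is not a switch.
\end{definition}

A switch counts once when we count the edges at a vertex. When we count crossings, a route has weight $\frac12$, any other edge has weight $1$, and a crossing contributes the product of the two weights. We write $\nu(D)$ for the total in a drawing $D$. It is the expected number of crossings when one route of each switch is kept at random.

\begin{lemma}\label{reflect}
If $D$ is a triangular drawing of order $n$, then $\crn(Q_n)\le8\nu(D)$.
\end{lemma}

\begin{proof}
Keep one route of each switch so that at most $\nu(D)$ crossings remain. Identify the triangle with an octant of the sphere and reflect in the three coordinate planes. Each ray joins its mirror image to form an edge, and we obtain a drawing of $Q_{n-3}\,\square\,Q_3=Q_n$.
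\end{proof}

In the next two definitions the order $n$ is even.

\begin{definition}
A \emph{tandem} consists of an edge $h=xy$, two rays $g_x,e_x$ from $x$ and two rays $g_y,e_y$ from $y$, none of them a switch. We call $h$ the \emph{carrier}, $g_x,g_y$ the \emph{guides} and $e_x,e_y$ the \emph{riders}. The curve $g_x\cup h\cup g_y$ is simple, its two sides are called the \emph{near bank} and the \emph{far bank}, and the following conditions hold.
\begin{itemize}
\item[(T1)] The rider $e_x$ leaves $x$ next to $h$, runs closely along $h$, passes closely round $y$, and runs closely along $g_y$ to the boundary. The same holds with $x$ and $y$ interchanged. Both riders lie on the near bank, and they cross each other exactly once.
\item[(T2)] Besides the carrier, its guide and its rider, each of $x,y$ has $u=n/2-2$ edges on the near bank and $u+1$ edges on the far bank. Both routes of a switch at $x$ or $y$ start on the same bank.
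\end{itemize}
\end{definition}

\begin{definition}
A triangular drawing with a specified set of tandems is \emph{framed} if it is equipped with the following data.
\begin{itemize}
\item[(F1)] The rotation at each vertex is divided, in clockwise order, into a \emph{north gap}, $n/2$ \emph{east} edges, a \emph{south gap} and $n/2$ \emph{west} edges. We list the east edges and the west edges from north to south. A horizontal edge is east at one end and west at the other. A vertical edge is east at both ends or west at both ends.
\item[(F2)] Every switch is a horizontal edge or a ray. At each vertex incident with it, its routes and its pivot are consecutive in one list. The same route, called \emph{northern}, comes first at each such vertex. The other is \emph{southern}.
\item[(F3)] The tandems have no common vertex. At each vertex of a tandem, the carrier and the rider are in one list and the guide is in the other. Thus one of the two gaps lies on the far bank; we call it the \emph{far gap}.
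\item[(F4)] There are four \emph{markings} $\mu_1,\dots,\mu_4$. Each marks an initial segment (possibly empty) of every list \emph{north} and the rest of that list \emph{south}. Here switches take their northern routes in $\mu_1,\mu_2$ and their southern routes in $\mu_3,\mu_4$. Moreover:
\begin{itemize}
\item[(a)] at each vertex, $\mu_1,\dots,\mu_4$ mark $\frac n2+1,\frac n2,\frac n2,\frac n2-1$ edges north, respectively;
\item[(b)] a horizontal edge has the same mark at both ends in each $\mu_j$, while the mark of a vertical edge at one end in $\mu_j$ differs from its mark at the other end in $\mu_{5-j}$;
\item[(c)] at a vertex of a tandem whose far gap is the north gap, each of $\mu_1,\mu_2$ gives the carrier and the rider one mark and the guide the other; if the far gap is the south gap, the same is required of $\mu_3,\mu_4$.
\end{itemize}
\end{itemize}
\end{definition}

\section{Proof of Theorem \ref{main}}

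We construct a triangular drawing $\Gamma_n$ of order $n$ for every $n\ge6$. Subsection 3.1 treats even $n$, where $\Gamma_n$ is framed, and Subsection 3.2 treats the odd orders. The crossings are counted in Subsection 3.3.

\subsection{Construction of $\Gamma_n$ for even $n$}

\noindent\textbf{The initial drawing $\Gamma_6$.}
Place $a_1,a_2,a_3,a_4$ from left to right in a row, and place $b_i$ directly below $a_i$ in a second row. Draw the vertical edges $r_i=a_ib_i$ $(1\le i\le4)$ and the horizontal edges $p_i=a_ia_{i+1}$, $q_i=b_ib_{i+1}$ $(1\le i\le 3)$ as segments. The horizontal edge $q=b_1b_4$ runs just above the lower row. The horizontal edge $p=a_1a_4$ is a switch, whose routes $p^+$ and $p^-$ run just above and just below the upper row. This is a drawing of $Q_3$. We add the rays as follows.
\begin{enumerate}
\item The rays $L(a_i)$ go up and to the left, and the rays $R(a_i)$ go up and to the right, so that $L(a_i)$ crosses $R(a_j)$ exactly when $i>j$.
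\item The rays $B(b_i)$ go straight down. The rays $L(b_1),L(b_2)$ start downwards and turn left, and $R(b_3),R(b_4)$ start downwards and turn right. The only crossings among these eight rays are of $L(b_2)$ with $B(b_1)$ and of $R(b_3)$ with $B(b_4)$.
\item The ray $B(a_2)$ is a switch with pivot $r_2$. Its route $B^+$ goes down between $b_1$ and $b_2$, and its route $B^-$ goes down between $b_2$ and $b_3$. The switch $B(a_3)$ is its mirror image, and the two do not cross.
\item The six remaining rays are the riders of three tandems:
\[
\begin{array}{c|c|c|c}
\text{carrier}&\text{guides}&\text{riders}&\text{near bank}\\\hline
r_1&R(a_1),\ B(b_1)&B(a_1),\ R(b_1)&\text{left}\\
r_4&L(a_4),\ B(b_4)&B(a_4),\ L(b_4)&\text{right}\\
q_2&L(b_2),\ R(b_3)&R(b_2),\ L(b_3)&\text{below}
\end{array}
\]
\end{enumerate}
Each vertex of a tandem has one further edge on the near bank and two on the far bank, as (T2) requires.

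\begin{lemma}\label{base}
The drawing $\Gamma_6$ can be framed, and $\nu(\Gamma_6)=44$.
\end{lemma}

\begin{proof}
The left--right reflection exchanges the indices $i$ and $5-i$ of the vertices, the sides $L$ and $R$, and east and west. We give the lists and the edges marked north on the left half, and extend them by this reflection.
\[
\begin{array}{c|l|l||l|l|l|l}
&\text{west}&\text{east}&\mu_1&\mu_2&\mu_3&\mu_4\\\hline
a_1&L,B,r_1&R,p^+,p_1,p^-&L,R,p,p_1&L,R,p&L,R,p_1&L,R\\
a_2&p_1,B^+,r_2,B^-&L,R,p_2&L,R,p_1,p_2&L,R,p_2&L,R,p_1&L,R\\
b_1&r_1,R,L&q,q_1,B&r_1,R,q,q_1&r_1,R,q&r_1,R,q&r_1,R\\
b_2&r_2,q_1,L&q_2,R,B&r_2,q_1,q_2,R&r_2,q_2,R&r_2,q_2,R&r_2,q_2
\end{array}
\]
Conditions (F1)--(F3), the initial segment condition and (F4a) can be read from the table. For (F4b), each $r_i$ is always south at $a_i$ and north at $b_i$. At both of its ends, $p_1$ is north exactly in $\mu_1,\mu_3$, and $q_1$ is north exactly in $\mu_1$. The other horizontal edges are covered by the reflection. Condition (F4c) concerns $\mu_3,\mu_4$ at $a_1$ and $\mu_1,\mu_2$ at $b_1,b_2$, and it holds there.

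Each tandem has three crossings of its own: the riders cross each other, and each rider crosses one edge while passing round a vertex. To count the other crossings, delete the riders and give carriers multiplicity $3$ and guides multiplicity $2$.
\begin{itemize}
\item The rays in item 1 contribute $2\cdot2+4\cdot2+1=13$ among themselves, and those in item 2 contribute $4+4=8$.
\item The edge $q$ crosses $r_2$ and $r_3$, which gives $2$.
\item The route $p^+$ crosses $L(a_i),R(a_i)$ for $i=2,3$. The route $p^-$ crosses $r_i$ and either route of $B(a_i)$ for $i=2,3$. So $p$ contributes $4$.
\item Apart from $p^-$, the ray $B(a_2)$ crosses $q$, and then either $q_2$ or both $q_1$ and $L(b_2)$. This gives $4$ on either route, and $B(a_3)$ gives $4$ as well.
\end{itemize}
The total is $9+13+8+2+4+8=44$.
\end{proof}

Now let $n\ge6$ be even and let $\Gamma_n$ be framed. We obtain $\Gamma_{n+2}$ in three steps, replacing each vertex by $k=4$ copies. Step 1 is stated also for $k=2$, which is needed in Subsection 3.2.

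\medskip
\noindent\textbf{Step 1. Replacing edges by bunches.}
Around each vertex $v$ take a disc that contains no crossing and meets only edges incident with $v$. In it draw a segment pointing towards the north and south gaps. Put copies $v^1,\dots,v^k$ on the segment from north to south, and join consecutive copies along it.

Outside the discs, replace each route by $k/2$ parallel \emph{strands} and every other edge by $k$ parallel strands. Inside the disc of $v$, join the $k$ strands of each edge, in their order from north to south, to $v^1,\dots,v^k$. East edges stay east of the segment and west edges stay west of it. We draw the strands so that:
\begin{itemize}
\item[$(*)$] two strands cross in the disc, and then only once, exactly when they lie on the same side and their order on the boundary of the disc is opposite to the order of their ends on the segment.
\end{itemize}
If $k=4$, add the \emph{long edge} $v^1v^4$ as a switch, with an eastern and a western route running closely along the segment. Each of these routes crosses just the strands of $v^2$ and $v^3$ on its side.

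By (F1) and (F2), a horizontal edge $vw$ becomes the edges $v^jw^j$, and a vertical edge becomes the edges $v^jw^{k+1-j}$. Imagine the numbering of the copies reversed at all vertices whose vertical coordinates have odd sum. Then all strands join equal numbers. Since $j\mapsto k+1-j$ is an automorphism of the graph on the copies, the new graph is $Q_{n-3}\,\square\,K_2$ or $Q_{n-3}\,\square\,C_4$. We declare the new coordinates vertical. The result is a triangular drawing $\widetilde\Gamma_{n+k/2}$ of order $n+k/2$.

\medskip
\noindent\textbf{Step 2. Rerouting the riders.}
Consider a tandem of $\Gamma_n$ with carrier $h=xy$. Number the strands of $h$ as $h_1,\dots,h_k$ from the near bank to the far bank, and let $x_t,y_t$ be the ends of $h_t$. Thus $x_k$ and $y_k$ are the copies next to the far gaps. Let $g_{x,t},e_{x,t}$ be the strands of $g_x,e_x$ at $x_t$, and similarly at $y_t$.

To \emph{reroute} $e_{x,t}$ on the near (or far) side means to erase it and draw it closely along $h_t$, round $y_t$, and along $g_{y,t}$, always on the side facing the near (or far) bank. Rerouting $e_{y,t}$ is defined in the same way.

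For $k=4$, reroute $e_{x,3},e_{y,3}$ on the near side and $e_{x,4},e_{y,4}$ on the far side. The two rays of each pair cross each other once. Doing this for every tandem gives $\Gamma_{n+2}$.

Both $h_3$ and $h_4$ are now carriers of tandems. Indeed, (T1) holds by construction. The vertex $x_3$ has gained one new edge on each bank, so it has $u+1$ edges on the side of the riders and $u+2$ on the other. The vertex $x_4$ has $u+1$ edges on the side of the riders, and $u+2$ on the other because it has gained two new edges there. The same holds at $y_3,y_4$, which proves (T2). These are the specified tandems of $\Gamma_{n+2}$, and the long edges are its only switches.

\medskip
\noindent\textbf{Step 3. Renewing the frame.}

\begin{lemma}\label{frame}
The drawing $\Gamma_{n+2}$ can be framed.
\end{lemma}

\begin{proof}
We turn the compass through a right angle. Call the strands \emph{old} edges, and call the edges between copies of one vertex \emph{new}. The rotation at $v^j$ is that at $v$, with each switch in the route prescribed for $\mu_j$ and with the new edges inserted in the north and south gaps. The one exception is that the carrier and the rider change places at the vertices $x_4,y_4$ of Step 2.

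At $v^j$, mark the old edges by $\mu_j$. Mark a new edge north or south according to the gap in which it lies. The north edges form an interval of the rotation; the exception does no harm, by (F4c). By (F4a), there are $n/2+1$ edges with each mark. By (F4b), an old horizontal edge has the same mark at both ends, and every vertical edge, old or new, has different marks at its ends. We take the north edges and the south edges as the two lists of the new frame, each ordered from west to east. So north, south and west play the parts of east, west and north, and horizontal and vertical are interchanged. This gives (F1).

At $v^1$ the two routes of the long edge and the pivot $v^1v^2$ are consecutive in the south list. At $v^4$ the routes and the pivot $v^3v^4$ are consecutive in the north list. The western route comes first at both ends, which gives (F2). Condition (F3) is the old condition (F4c).

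The four new markings must name an initial segment of each list west and the rest east. In all four, the old edges keep their names from the old condition (F1). The new edges named west are
\[
\text{all four};\qquad v^1v^4,\ v^2v^3;\qquad v^1v^2,\ v^3v^4;\qquad\text{none},
\]
respectively. In each list the new edges lie between the old west edges and the old east edges. The long edge precedes its pivot in the first two markings and follows it in the last two. Hence the west edges form initial segments. Each vertex has $n/2$ old west edges and $2,1,1,0$ new ones, which gives (F4a). The new edges and the old vertical edges have the same name at both ends. The old horizontal edges have different names at their ends, and these names do not depend on the marking. This gives (F4b). Finally, (F4c) holds in all four markings by the old condition (F3).
\end{proof}

\subsection{Construction of $\Gamma_{n+1}$ from $\Gamma_n$ for even $n$}

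Apply Step 1 to $\Gamma_n$ with $k=2$. Then, for each tandem and in the notation of Step 2, reroute $e_{x,2}$ on the far side and $e_{y,2}$ on the near side. These two rays do not cross each other. The resulting drawing is $\Gamma_{n+1}$. It needs no frame, since nothing is built from it.

\subsection{Counting the crossings}

For even $n$, let $s_n$ be the number of incidences between vertices and switches in $\Gamma_n$, and let $t_n$ be the number of tandems. We have $s_6=4$, $s_{n+2}=2\cdot2^{n-3}$, $t_6=3$ and $t_{n+2}=2t_n$. Therefore
\begin{equation}\label{st}
s_n=2^{n-4},\qquad t_n=3\cdot2^{n/2-3}.
\end{equation}

\begin{lemma}\label{mesh}
Let $n\ge6$ be even. Then
\begin{align*}
\nu(\widetilde\Gamma_{n+1})&=4\nu(\Gamma_n)+2^{n-3}\cdot2\binom{n/2}2-s_n,\\
\nu(\widetilde\Gamma_{n+2})&=16\nu(\Gamma_n)+2^{n-3}\Big(12\binom{n/2}2+n\Big)-4s_n.
\end{align*}
\end{lemma}

\begin{proof}
An edge or route of weight $w$ becomes $kw$ strands, so there are $k^2\nu(\Gamma_n)$ crossings outside the discs. At each vertex there are $2\binom{n/2}2$ pairs of edges in a common list. By $(*)$, such a pair gives $\binom k2$ crossings unless it consists of a switch and its pivot. In that case the strands of the northern route cross those of the pivot $\binom{k/2}2$ times, and so do the strands of the southern route. This is $\binom k2-2\binom{k/2}2=k^2/4$ fewer. Finally, if $k=4$, each route of a long edge crosses $2\cdot n/2=n$ strands.
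\end{proof}

\begin{lemma}\label{tandem}
The rerouting saves $k^2/4$ crossings for each tandem.
\end{lemma}

\begin{proof}
Before and after the rerouting, each strand of $e_x$ runs parallel to the bunches of $h$ and $g_y$, and crosses whatever crosses these bunches outside the discs. In the disc of $x$, the rider and the carrier are adjacent. Hence the crossings of $e_{x,t}$ there with the long edge and with the strands of the other edges at $x$ do not change either. The same is true of $e_y$. It remains to compare three kinds of crossings of the $2k$ rider strands:
\begin{itemize}
\item[(i)] those with strands of $h$;
\item[(ii)] those with other edges, made while passing the opposite end of $h$;
\item[(iii)] those between a strand of $e_x$ and a strand of $e_y$.
\end{itemize}

Before the rerouting, there are $2\binom k2$ crossings of kind (i) and $k^2$ of kind (iii). Each rider strand makes $ku$ crossings of kind (ii).

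Afterwards, the strands with $t\le k/2$ give $2\binom{k/2}2$ crossings of kind (i) and $k^2/4$ of kind (iii), and their crossings of kind (ii) are unchanged. By $(*)$, they do not cross $h_t$, $g_{x,t}$ or $g_{y,t}$ for $t>k/2$, so they miss the rerouted strands. The rerouted strands give no crossing of kind (i). They give two crossings of kind (iii) if $k=4$, and none if $k=2$.

Consider the crossings of kind (ii) of a rerouted strand $e_{x,t}$. Put $m=t-1$ if it is on the near side and $m=t$ if it is on the far side. It follows $h_t$ to $y_t$, passes round $y_t$, and leaves along $g_{y,t}$ on the other side of the segment. By $(*)$ it crosses
\begin{itemize}
\item the strands at $y_{m+1},\dots,y_k$ of each of the $u$ edges on the near bank;
\item the strands at $y_1,\dots,y_m$ of each of the $u+1$ edges on the far bank;
\item if $m<k$, the edge $y_my_{m+1}$ and, for $k=4$, the long edge (on either route).
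\end{itemize}
In our reroutings $m$ is $k/2$ or $k$, and in both cases the total is $ku+k$. The same count applies to $e_{y,t}$. Hence the $k$ rerouted strands add $k^2$ crossings of kind (ii).

The saving is therefore $(12+16)-(2+4+2+16)=4$ for $k=4$, and $(2+4)-(1+4)=1$ for $k=2$.
\end{proof}

Put $c_n=8\nu(\Gamma_n)$, so that $c_6=352$ by Lemma \ref{base}. Lemmas \ref{mesh} and \ref{tandem}, with \eqref{st}, give for even $n\ge6$
\begin{align*}
c_{n+1}&=4c_n+2^{n-2}(n^2-2n-2)-3\cdot2^{n/2},\\
c_{n+2}&=16c_n+2^{n-1}(3n^2-4n-4)-12\cdot2^{n/2}.
\end{align*}
Direct substitution shows that $f$ satisfies the same two recurrences without their last terms, and $f(6)=352$. So $\Delta(n)=f(n)-c_n$ satisfies $\Delta(6)=0$ and, for even $n$,
$$\Delta(n+1)=4\Delta(n)+3\cdot2^{n/2},\qquad\Delta(n+2)=16\Delta(n)+12\cdot2^{n/2}.$$
By induction, for even $n\ge6$,
$$\Delta(n)=\frac3{1792}4^n-\frac67\,2^{n/2},\qquad\Delta(n+1)=\frac3{1792}4^{n+1}-\frac37\,2^{n/2}.$$
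Thus, for all $n\ge6$,
\begin{equation}\label{delta}
\Delta(n)=\frac3{1792}4^n-\frac67\,2^{3\lfloor n/2\rfloor-n}.
\end{equation}
Since $\frac5{32}-\frac3{1792}=\frac{277}{1792}$, and $\crn(Q_n)\le c_n$ by Lemma \ref{reflect}, Theorem \ref{main} follows. \qed

\section{Concluding remarks}

The saving \eqref{delta} is positive for $n\ge7$, and it is $\frac32$ times the first bracket in \eqref{old}. The second bracket in \eqref{old} is positive for $n\ge13$. So Theorem \ref{main} improves \eqref{old} for every $n\ge7$, and the leading coefficient drops from $\frac{26695}{172032}$ to $\frac{277}{1792}=\frac{26592}{172032}$. The first values are as follows.

\begin{center}
\begin{tabular}{|c|r|r|r|}\hline
$n$&$f(n)$&Bound \eqref{old}&Theorem \ref{main}\\\hline
6&352&352&352\\
7&1760&1744&1736\\
8&8192&8128&8096\\
9&35712&35424&35280\\
10&151040&149888&149312\\
11&624128&619456&617120\\
12&2547712&2529024&2519680\\
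13&10311680&10238848&10199360\\\hline
\end{tabular}
\end{center}

The crossing number itself has a well-defined leading coefficient. The lower bound below is the embedding argument of S\'ykora and Vr\v{t}o \cite{SV}, who obtained $\frac1{20}$, combined with the recent proof of the Harary--Hill conjecture \cite{O} (see also \cite{B}). That result states that $\crn(K_N)=\frac14\lfloor\frac N2\rfloor\lfloor\frac{N-1}2\rfloor\lfloor\frac{N-2}2\rfloor\lfloor\frac{N-3}2\rfloor$.

\begin{proposition}
The limit $\gamma=\lim_{n\to\infty}\crn(Q_n)/4^n$ exists, and $\frac1{16}\le\gamma\le\frac{277}{1792}$. Moreover, $\crn(Q_n)\ge\gamma4^n-(n^2+2n+4)2^{n-3}$ for all $n\ge1$.
\end{proposition}

\begin{proof}
In an optimal drawing of $Q_n$, divide each rotation into intervals of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ edges, and double the vertices and edges as in Step 1 with $k=2$. If the two strands of an edge do not join equally numbered copies, correct this by letting them cross once. Each disc contains at most $(n-1)^2/4$ crossings, so
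$$\crn(Q_{n+1})\le4\,\crn(Q_n)+2^{n-2}(n-1)^2+n2^{n-1}=4\,\crn(Q_n)+2^{n-2}(n^2+1).$$
Hence $4^{-n}\big(\crn(Q_n)+(n^2+2n+4)2^{n-3}\big)$ is nonincreasing. This proves that $\gamma$ exists and gives the last assertion. The upper bound on $\gamma$ follows from Theorem \ref{main}.

Let $N=2^n$. Join each ordered pair of distinct vertices of $Q_n$ by the path that corrects the coordinates from left to right. Every edge lies on $N$ of these paths, and every vertex lies on at most $nN$. Following the paths in an optimal drawing of $Q_n$, we draw $K_N$ with all edges doubled and with at most $N^2\crn(Q_n)+n^2N^3$ crossings. Keeping one edge of each parallel pair at random shows that this number is at least $4\,\crn(K_N)=(\frac1{16}+o(1))N^4$. Hence $\gamma\ge\frac1{16}$.
\end{proof}

The value of $\gamma$ remains open, and we do not claim that the drawings $\Gamma_n$ are optimal. It also remains open whether $\crn(Q_5)=56$ and $\crn(Q_6)=352$, as Erd\H{o}s and Guy predicted.

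\end{document}
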